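\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SP}{\mathscr{P}}
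\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\MHM}{\mathrm{MHM}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\df}{def}

\title[BPS algebras from top homology]{BPS algebras of 2-Calabi--Yau categories from the top homology of nilpotent stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davison, Hennecart and Schlegel Mejia proved that the BPS algebra sheaf of a $2$-Calabi--Yau Abelian category with a good moduli space is the enveloping algebra of one half of a generalised Kac--Moody Lie algebra, generated by intersection complexes. We give a short proof in the same generality. The statement can be tested in a single degree of each costalk, where it concerns irreducible components of the stack of nilpotent modules over a preprojective algebra. One dimension count yields the generators. One expansion of the shuffle product at infinity shows that every relation follows from the Serre relations. The Serre relations themselves are then forced by the inequality $N+1<N+2$.
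\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of \cite{DHS23}, which presents the BPS algebra of a $2$-Calabi--Yau (2CY) category by generators and relations. The theorem covers preprojective algebras, Higgs bundles, local systems on surfaces and sheaves on symplectic surfaces. It implies the positivity of absolutely cuspidal polynomials, and it is used in later work such as \cite{BD23,HJ26}. We first state it, and then explain how our proof differs from the original one.

\subsection{The BPS algebra}\label{ss:setup}
Let $\CA$ be a finite length Abelian 2CY category satisfying Assumptions 1--5 and 7 of \cite{DHS23}. Thus $\CA$ lies in the homotopy category of a dg category, with Euler form $(-,-)$, and every finite collection of simple objects spans a dg subcategory with a right 2CY structure. The stack of objects has a good moduli space $\JH\colon\FM\to\CM$. This is a separated scheme with finite type components, its points are the semisimple objects, and the direct sum map $\oplus\colon\CM\times\CM\to\CM$ is finite. The remaining assumptions ensure that the Hall product of \cite{DHS22} is defined and associative on
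\[
\SA=\bigoplus_{a\in M}\JH_*\mathbb{D}\big(\Q_{\FM_a}\otimes\mathbf{L}^{(a,a)/2}\big),\qquad M=\pi_0(\CM),\qquad \mathbf{L}=\Q(-1)[-2].
\]
Here the tensor product is $\SF\boxdot\SF'=\oplus_*(\SF\boxtimes\SF')$. The \emph{BPS algebra sheaf} is the algebra $\SB=\CH^0(\SA)$ in $\MHM(\CM)$.

Fix a bilinear form $\psi\colon M\times M\to\Z/2\Z$ with $\psi(a,b)+\psi(b,a)\equiv(a,b)$. We write $\SB^\psi$ for $\SB$ with its product in degrees $(a,b)$ multiplied by $(-1)^{\psi(a,b)}$.

\subsection{Generators and relations}\label{ss:statement}
Let $\Sigma$ be the set of nonzero $a\in M$ with $(a,a)\leq2$ such that
\begin{equation}\label{eq:Sigma}
2-(a,a)>\sum_{k=1}^s\big(2-(a_k,a_k)\big)\quad\text{whenever } a=a_1+\dots+a_s,\ s\geq2,\ a_k\neq0.
\end{equation}
Consider the pairs $(a,l)\in\Sigma\times\Z_{\geq1}$ with $l=1$ or $(a,a)=0$. The classes $la$ form the set $\Phi^+$ of \emph{simple positive roots}. With $u_l\colon\CM_a\to\CM_{la}$ the map $x\mapsto x^{\oplus l}$, put
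\[
\SG_{a,l}=(u_l)_*\IC(\CM_a),\qquad \SG_m=\bigoplus_{la=m}\SG_{a,l},\qquad \SG=\bigoplus_{m\in\Phi^+}\SG_m .
\]
(According to \cite{DHS23} the sum defining $\SG_m$ has a single term. We do not use this.)

Let $m,n\in\Phi^+$, and suppose that either $(m,n)=0$, or $(m,m)=2$ and $m\neq n$. The corresponding \emph{Serre relation} is the image $\ad(\SG_m)^{1-(m,n)}(\SG_n)$ of the iterated commutator in the free algebra $\Free(\SG)=\bigoplus_{r\geq0}\SG^{\boxdot r}$. Let $\SI\subseteq\Free(\SG)$ be the two-sided ideal generated by these relations, and let $\mathfrak n^+$ be the quotient of the free Lie algebra on $\SG$ by the Lie ideal that they generate. Then $\mathbf U(\mathfrak n^+)=\Free(\SG)/\SI$, since the two sides have the same universal property.

\begin{theorem}[{\cite[Theorem 1.1]{DHS23}}]\label{thm:main}
There is a canonical monomorphism $\SG\to\SB$. The induced algebra morphism $\Upsilon\colon\Free(\SG)\to\SB^\psi$ is an epimorphism with kernel $\SI$. Hence there is a canonical isomorphism
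\[
\mathbf U(\mathfrak n^+)\xrightarrow{\ \cong\ }\SB^\psi
\]
of algebra objects in $\MHM(\CM)$.
\end{theorem}

Passing from $M$ to a coarser grading monoid, as is done in \cite{DHS23}, only regroups the summands of $\SG$. The proof is completed in \S\ref{ss:proof}, where we also deduce the version for cohomology.

\begin{corollary}\label{cor:abs}
Let $\imath\colon\CM^\triangle\to\CM$ be the inclusion of a locally closed saturated submonoid. Then $\HO^*(\imath^!\SB^\psi)$ is the algebra generated by the graded vector space $\HO^*(\imath^!\SG)$ subject to the Serre relations.
\end{corollary}

\subsection{Comparison with earlier work}
The only earlier proof that we know is that of \cite{DHS23}, which extends the totally negative case treated in \cite{DHS22}. It runs two inductions over all quivers with dimension vectors, and rests on three substantial results:
\begin{itemize}
\item Hennecart's description \cite{Hen22} of the top homology of the strictly seminilpotent stack, obtained from characteristic cycles of the perverse sheaves of Lusztig and Bozec;
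\item a PBW theorem for isotropic classes, adapted from \cite{Dav23};
\item the description of the BPS sheaves of affine quivers in \cite{Dav20}.
\end{itemize}
We use none of these, and no lemma of \cite{DHS23}. We retain the foundational results that \cite{DHS23} also takes as given. They are the local model of $\JH$, its compatibility with Hall products, the purity of $\SA$, and Crawley-Boevey's criterion for the existence of simple modules, all stated in \S\ref{ss:inputs}. Donaldson--Thomas theory enters only through purity. From Lie theory we need one textbook fact, Theorem~\ref{thm:kac}.

The simplification comes from looking only at the lowest possible degree of the costalk at each point of $\CM$. These groups detect all summands of $\SB$ and of $\Free(\SG)$. In them each imaginary generator occurs \emph{at most once}. An isotropic generator can therefore be treated as a single letter, and we never need to multiply two classes that involve the same vertex with loops.

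Several of the techniques are borrowed. The reduction to Ext-quivers is that of \cite{Dav21,DHS22,DHS23}. Reading multiplicities from the top homology of fibres is standard for semismall maps \cite{BM83}; compare the virtual smallness of \cite{MR19}. Our dimension estimate is a form of Crawley-Boevey's top-type bound \cite{CB03}. Removing one vertex at a time, with a triangularity argument, goes back to Lusztig \cite{Lus91} and Kashiwara--Saito \cite{KS97}, and to Bozec \cite{Boz16} for quivers with loops; see \cite{SV20} for generation results in cohomological Hall algebras. The shuffle formula is from \cite{SV13,YZ18}. Detecting relations with derivations is familiar from quantum groups, as in \cite{Ros98}. Our contribution is to combine these ideas in the multilinear degrees just described, where they suffice for the whole theorem.

\subsection{Notation and conventions}
We work over $\C$, with rational coefficients and reduced structures. Intersection complexes are normalised to have weight zero. The symmetry of $\boxdot$ on Hodge modules lifts the usual one on perverse sheaves \cite{MSS11}. We write $\imath_x$ for the inclusion of a point $x$, and we forget Hodge structures on costalks.

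\section{Generalised Kac--Moody algebras and shuffle products}\label{s:GKM}

This section is purely algebraic. It provides a test for membership of the Serre ideal.

\subsection{The Serre ideal}
Let $I$ be a finite set and $(b_{ij})_{i,j\in I}$ a symmetric integer matrix with $b_{ii}\in2\Z_{\leq1}$ and $b_{ij}\leq0$ for $i\neq j$. We call $i$ \emph{real} if $b_{ii}=2$, and \emph{imaginary} otherwise. Let $F=\Q\langle e_i\mid i\in I\rangle$, graded by $\N^I$ with $e_i$ in degree $\epsilon_i$. Let $J\subseteq F$ be the two-sided ideal generated by
\[
s_{ij}=\ad(e_i)^{1-b_{ij}}(e_j)\qquad(i\neq j,\ \text{with $i$ real or $b_{ij}=0$}).
\]
Let $\mathfrak g$ be the complex generalised Kac--Moody algebra of this matrix, with $[e_i,f_j]=\delta_{ij}h_i$ and $[h_i,e_j]=b_{ij}e_j$. The following combines the Gabber--Kac theorem, as extended by Borcherds \cite{Bor88}, with the usual Casimir argument.

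\begin{theorem}[{\cite[\S11.13 and \S\S9.8--9.9]{Kac90}}]\label{thm:kac}
The subalgebra of $\mathbf U(\mathfrak g)$ generated by the $e_i$ is $(F/J)\otimes\C$. For $\lambda$ outside a countable union of hyperplanes, the Verma module of lowest weight $\lambda$ is simple.
\end{theorem}

\subsection{Expansion at infinity}
Let $\eta_{ij}(u)$, for $i,j\in I$, be nonzero rational functions such that
\begin{equation}\label{eq:ratio}
\frac{\eta_{ij}(u)}{\eta_{ji}(-u)}=1-\frac{2b_{ij}}{u}+O(u^{-2})\qquad(u\to\infty).
\end{equation}
For $\nu\in\N^I$ take variables $z_{i,s}$ with $1\leq s\leq\nu_i$, and call $i$ the colour of $z_{i,s}$. For a word $w=e_{i_1}\cdots e_{i_n}$ of degree $\nu$, put
\[
\sigma(w)=\sum_{(y_1,\dots,y_n)}\ \prod_{k<l}\eta_{i_ki_l}(y_k-y_l).
\]
The sum is over the orderings of the variables in which $y_k$ has colour $i_k$ for every $k$. Extend $\sigma$ linearly to $F_\nu$.

\begin{proposition}\label{prop:test}
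If $f\in F_\nu$ and $\sigma(f)=0$, then $f\in J$.
\end{proposition}

\begin{proof}
Write $w_k$ for $w$ with its $k$th letter deleted. Define linear operators on $F$ by
\[
\partial_iw=\sum_{k:\,i_k=i}w_k,\qquad D_iw=\sum_{k:\,i_k=i}\Big(\sum_{l>k}b_{ii_l}\Big)w_k .
\]
Suppose that $\nu_i>0$. Put $z=z_{i,\nu_i}$, and let $\Delta=\prod\eta_{ji}(z_{j,s}-z)$, the product being over all the other variables. A term of $\sigma(w)/\Delta$ with $y_k=z$ equals the corresponding term of $\sigma(w_k)$, multiplied by
\[
\prod_{l>k}\frac{\eta_{ii_l}(z-y_l)}{\eta_{i_li}(y_l-z)}=1-\frac2z\sum_{l>k}b_{ii_l}+O(z^{-2}).
\]
Therefore
\[
\sigma(f)/\Delta=\sigma(\partial_if)-2z^{-1}\sigma(D_if)+O(z^{-2})\qquad(z\to\infty).
\]
So $K=\bigoplus_\nu\ker(\sigma|_{F_\nu})$ is stable under all $\partial_i$ and $D_i$. Also $K_0=0$, since $\sigma(1)=1$.

Take a simple Verma module $((F/J)\otimes\C)\cdot v$, of lowest weight $\lambda$. The commutation relations give
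\[
f_i\,wv=-\big(\lambda(h_i)\,\partial_iw+D_iw\big)v .
\]
Hence the graded subspace $(K\otimes\C)v$ is stable under all $f_i$, and it vanishes in degree $0$. If it were nonzero, a nonzero homogeneous element of least total degree would be killed by all $f_i$, and would generate a proper submodule. Thus $Kv=0$, that is, $K\subseteq J$.
\end{proof}

\section{The top homology of the nilpotent stack}\label{s:quiver}

In this section we compute the part of the nilpotent cohomological Hall algebra of a quiver that controls $\SB$. The result is Theorem~\ref{thm:quiver}.

\subsection{The Hall product}\label{ss:hall}
Let $Q$ be a quiver with vertex set $I$ and $g_i$ loops at $i$. Let $c_{ij}$ be the number of arrows $i\to j$ in its double $\overline Q$, so that the symmetrised Euler form is $(1_i,1_j)=2\delta_{ij}-c_{ij}$. Fix $\psi$ on $\N^I$ as in \S\ref{ss:setup}.

A module over the preprojective algebra $\Pi_Q$ is \emph{nilpotent} if it is an iterated extension of the one-dimensional modules $S_i$ on which all arrows vanish. Those of dimension $\dd$ form a closed cone $N_\dd$ in the representation space $\A_{\overline Q,\dd}$. Put
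\[
\Lambda_\dd=N_\dd/\GL_\dd,\qquad \sA_\dd^j=\HO^{\BM}_{-j-(\dd,\dd)}(\Lambda_\dd),\qquad g(\dd)=\sum_{i:\,d_i>0}g_i .
\]
For an irreducible stack $Z$ mapping to $\Lambda_\dd$, define its \emph{defect} by $\df Z=-\dim Z-(\dd,\dd)/2$. An irreducible component $Z$ of $\Lambda_\dd$ has a class $[Z]\in\sA^{2\df Z}_\dd$.

For $\dd=\dd''+\dd'$, let $\mathfrak E$ be the stack of exact sequences $0\to X'\to X\to X''\to0$ of nilpotent modules, with its maps
\[
\Lambda_{\dd''}\times\Lambda_{\dd'}\xleftarrow{\ q\ }\mathfrak E\xrightarrow{\ p\ }\Lambda_\dd .
\]
The map $p$ is proper and representable. The shifted RHom complex on $\Lambda_{\dd''}\times\Lambda_{\dd'}$ is the standard complex $C^{-1}\to C^0\to C^1$ with
\[
C^{-1}=C^1=\bigoplus_{i\in I}\Hom(X''_i,X'_i),\qquad C^0=\bigoplus_{(i\to j)\in\overline Q}\Hom(X''_i,X'_j).
\]
The cokernel of its second map is $\Hom(X',X'')^*$, and $\mathfrak E$ is the quotient by $C^{-1}$ of the kernel of that map. The product on $\sA=\bigoplus_\dd\sA_\dd$ is $(-1)^{\psi(\dd'',\dd')}p_*q^!$. Here $q^!$ is the smooth pullback to $C^0/C^{-1}$, followed by the Gysin map for the section of $C^1$. (Exchanging the roles of $X'$ and $X''$ gives the opposite algebra. This is immaterial, as $J$ is stable under reversal of words.)

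Two consequences will be used. First, let $Z''\subseteq\Lambda_{\dd''}$ and $Z'\subseteq\Lambda_{\dd'}$ be irreducible and locally closed, with $\dim\Hom(X',X'')=h$ constant on $Z''\times Z'$. Then $q^{-1}(Z''\times Z')$ is a vector bundle stack of rank $h-(\dd'',\dd')$ over $Z''\times Z'$. So it is irreducible, and
\begin{equation}\label{eq:defect}
\df q^{-1}(Z''\times Z')=\df Z''+\df Z'-h .
\end{equation}
Second, over the open set where $h=0$, the map $q$ is smooth and $q^!$ is the ordinary pullback.

\subsection{Dimension estimates}
We begin with modules supported at one vertex.

\begin{lemma}\label{lem:onevertex}
Let $l\geq1$. Every irreducible component of $\Lambda_{l1_i}$ has defect at least $g_i$. Equality holds for exactly one component if $g_i\leq1$ or $l=1$, and for none otherwise.
\end{lemma}

\begin{proof}
The locus $\mathrm B\GL_m\subseteq\Lambda_{m1_i}$ of semisimple modules has defect $g_im^2$. This settles the case $g_i=0$, so let $g_i\geq1$.

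Let $\Lambda(m_1,\dots,m_r)$ be the stratum of modules whose radical layers, starting from the top, have dimensions $m_1,\dots,m_r\geq1$. It is the bijective image under $p$ of the open part of
\[
q^{-1}\big(\mathrm B\GL_{m_1}\times\Lambda(m_2,\dots,m_r)\big)
\]
on which $X'$ is the radical of $X$. Here $h=m_1m_2$. By \eqref{eq:defect} and induction on $r$, the stratum is either empty or irreducible of defect
\[
g_i\sum_km_k^2-\sum_{k<r}m_km_{k+1}=(g_i-1)\sum_km_k^2+\frac12\Big(m_1^2+m_r^2+\sum_{k<r}(m_k-m_{k+1})^2\Big).
\]
This is at least $(g_i-1)+1$. Equality holds exactly when all $m_k=1$ and either $g_i=1$ or $l=1$. The stratum $\Lambda(1,\dots,1)$ is nonempty: let one loop act by a Jordan block and the others by zero.
\end{proof}

For a nilpotent module $X$, let $X^{(i)}$ be the submodule generated by the spaces $X_j$ with $j\neq i$, and put $\ell_i(X)=\dim X/X^{(i)}$. This function is upper semicontinuous. Write $\ell_i(Z)$ for its generic value on a component $Z$. If $\dd\neq0$, every nilpotent module has some quotient $S_i$, so every component has $\ell_i(Z)>0$ for some $i$.

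Take $\dd''=l1_i$, and let $\Lambda^\circ\subseteq\Lambda_{\dd-l1_i}$ be the open set $\{\ell_i=0\}$. On $\mathfrak E$ we have $X^{(i)}=X'^{(i)}$, and so $\ell_i(X)=l+\ell_i(X')$. If $X'\in\Lambda^\circ$, then $X'=X^{(i)}$ and $\Hom(X',X'')=0$. This proves the following statement.
\begin{itemize}
\item[$(\ast)$] The image of $p$ lies in $\{\ell_i\geq l\}$. The preimage of the open set $\{\ell_i\leq l\}$ is $q^{-1}(\Lambda_{l1_i}\times\Lambda^\circ)$. On this preimage $h=0$, and $p$ is a bijection onto $\{\ell_i=l\}$.
\end{itemize}
In particular, a component $Z$ with $\ell_i(Z)=l>0$ is the closure of $p(q^{-1}(Z''\times(Z'\cap\Lambda^\circ)))$, for components $Z''$ of $\Lambda_{l1_i}$ and $Z'$ of $\Lambda_{\dd-l1_i}$. By \eqref{eq:defect} we have $\df Z=\df Z''+\df Z'$.

Call a component of $\Lambda_\dd$ \emph{top} if its defect is $g(\dd)$.

\begin{proposition}\label{prop:bound}
Every component $Z$ of $\Lambda_\dd$ has $\df Z\geq g(\dd)$. If $Z$ is top and $\ell_i(Z)=l>0$, then $Z''$ and $Z'$ are top, and $l=d_i$ unless $g_i=0$. There is no top component if $g_j\geq2$ and $d_j\geq2$ for some $j$.
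\end{proposition}

\begin{proof}
We use induction on $\sum_id_i$. If $\ell_i(Z)=l>0$, then Lemma~\ref{lem:onevertex} gives
\[
\df Z=\df Z''+\df Z'\geq g_i+g(\dd-l1_i)\geq g(\dd).
\]
The last inequality is strict if $g_i>0$ and $l<d_i$. This proves the first two assertions. The third follows from Lemma~\ref{lem:onevertex} applied to $Z''$ if $j=i$, and from the induction hypothesis applied to $Z'$ if $j\neq i$.
\end{proof}

Thus $\sA^j_\dd=0$ for $j<2g(\dd)$, and the top components form a basis of $\sA_\dd^{2g(\dd)}$.

\subsection{Multilinear degrees}\label{ss:multilinear}
Choose integers $n_i\geq1$, with $n_i=1$ unless $g_i=1$, and put
\[
\alpha_i=n_i1_i,\qquad b_{ij}=(\alpha_i,\alpha_j).
\]
This matrix is as in \S\ref{s:GKM}, and $i$ is real exactly when $g_i=0$. Call $\nu\in\N^I$ \emph{admissible} if $\nu_i\leq1$ for all imaginary $i$. For such $\nu$ put
\[
\dd(\nu)=\sum_i\nu_i\alpha_i,\qquad \sT_\nu=\sA_{\dd(\nu)}^{2g(\dd(\nu))}.
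\]
If $\nu+\nu'$ is admissible, then $g(\dd(\nu+\nu'))=g(\dd(\nu))+g(\dd(\nu'))$, so $\sT_\nu\sT_{\nu'}\subseteq\sT_{\nu+\nu'}$.

By Lemma~\ref{lem:onevertex}, $\sT_{\epsilon_i}$ is the line spanned by the class $\se_i$ of the unique top component. The algebra map $\phi\colon F\to\sA$, $e_i\mapsto\se_i$, restricts to maps $\phi_\nu\colon F_\nu\to\sT_\nu$ for admissible $\nu$.

\begin{lemma}\label{lem:shuffle}
For admissible $\nu$ we have $\ker\phi_\nu\subseteq J_\nu$. For real $i$ we have $\se_i^l=\pm\,l!\,[\Lambda_{l1_i}]$.
\end{lemma}

\begin{proof}
Let $\C^*$ scale all arrows, with equivariant parameter $t$. The Hall product is equivariant, with $C^{-1},C^0,C^1$ of weights $0,1,2$. Pushing forward along $N_\dd\subseteq\A_{\overline Q,\dd}$ sends a $\GL_\dd\times\C^*$-equivariant class $\gamma$ to a polynomial $\kappa(\gamma)$ in $t$ and the Chern roots $x_{i,s}$. The shuffle formula \cite{SV13,YZ18} reads
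\[
\kappa(\gamma''\gamma')=(-1)^{\psi(\dd'',\dd')}\sum\kappa(\gamma'')(x'')\,\kappa(\gamma')(x')\prod\zeta_{ij}(x''_{i,s}-x'_{j,s'}),\qquad
\zeta_{ij}(u)=(u+t)^{c_{ij}}\Big(\frac{2t-u}{u}\Big)^{\delta_{ij}}.
\]
The sum is over the ways to divide the Chern roots into sets $x''$ and $x'$ of sizes $\dd''$ and $\dd'$, and the product is over all pairs of a root in $x''$ and a root in $x'$. Indeed, the factors $2t-u$ form the Euler class of $C^1$. The factors $u+t$ form the Euler class of the normal bundle to the representations preserving $X'$. The denominators $u$ come from localisation on the Grassmannian of subspaces $X'$.

A class in $\sT_\nu$ has a unique equivariant lift, because no homology lies above its degree and the top components are $\C^*$-stable. So $\kappa$ is defined on $\sT_\nu$, and the formula computes $\kappa(\phi(w))$ for every word $w$ of degree $\nu$.

If $i$ is real, then $\kappa[\Lambda_{l1_i}]=1$. At $t=0$ the $l!$ terms of $\kappa(\se_i^l)$ are all equal to the same sign. This proves the second assertion.

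Now put $t=1$. For real $i$ put $x_{i,s}=z_{i,s}$, and for imaginary $i$ set all the $x_{i,s}$ equal to one variable $z_{i,1}$. This meets no pole, because the roots at an imaginary vertex all belong to one letter of $w$. Scalars in $\GL_{n_i}$ act trivially, so $\kappa(\se_i)$ specialises to its value at $x=0$. That value is the degree of a nonempty cone in a vector space, hence a positive integer. Therefore $\kappa(\phi(w))$ specialises to $\sigma(w)$ times a nonzero constant depending only on $\nu$, where
\[
\eta_{ij}(u)=(-1)^{\psi(\alpha_i,\alpha_j)}\cdot\begin{cases}(2-u)/u&\text{if $i=j$ is real,}\\(u+1)^{-b_{ij}}&\text{otherwise.}\end{cases}
\]
In the two cases $\eta_{ij}(u)/\eta_{ji}(-u)$ equals, respectively,
\[
\frac{u-2}{u+2}\qquad\text{and}\qquad(-1)^{b_{ij}}\Big(\frac{u+1}{1-u}\Big)^{-b_{ij}}=\Big(\frac{u-1}{u+1}\Big)^{b_{ij}}.
\]
The sign $(-1)^{b_{ij}}$ is the one supplied by $\psi$. So \eqref{eq:ratio} holds, and Proposition~\ref{prop:test} applies.
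\end{proof}

\begin{lemma}\label{lem:generation}
Let $\nu$ be admissible, and let $Z$ be a top component of $\Lambda_{\dd(\nu)}$ with $\ell_i(Z)>0$. Then $[Z]\in\se_i\sT_{\nu-\epsilon_i}$.
\end{lemma}

\begin{proof}
We use descending induction on $l=\ell_i(Z)$. By Proposition~\ref{prop:bound}, $Z''$ and $Z'$ are top, and $l=n_i$ if $i$ is imaginary. Put $k=l/n_i$. Then $[Z']\in\sT_{\nu-k\epsilon_i}$, and $[Z'']$ is a multiple of $\se_i^k$: this holds by definition for imaginary $i$, and by Lemma~\ref{lem:shuffle} for real $i$. Hence $[Z''][Z']\in\se_i\sT_{\nu-\epsilon_i}$.

By $(\ast)$, this product is a combination of top components with $\ell_i\geq l$. Over the open set $\{\ell_i\leq l\}$ it is computed by a smooth pullback and a bijective proper pushforward, so it restricts there to $\pm[Z]$. Thus $[Z''][Z']\mp[Z]$ is a combination of top components with $\ell_i>l$. These lie in $\se_i\sT_{\nu-\epsilon_i}$ by induction.
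\end{proof}

\begin{theorem}\label{thm:quiver}
For admissible $\nu$, the map $\phi_\nu\colon F_\nu\to\sT_\nu$ is surjective with kernel $J_\nu$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:generation} gives $\sT_\nu=\sum_i\se_i\sT_{\nu-\epsilon_i}$ for $\nu\neq0$, and surjectivity follows by induction. By Lemma~\ref{lem:shuffle}, it remains to prove that $\phi(s_{ij})=0$.

Put $N=-b_{ij}$, so that $i$ is real or $N=0$. The degree $\mu=(N+1)\epsilon_i+\epsilon_j$ of $s_{ij}$ is admissible. We claim that every nilpotent module $X$ of dimension $\dd(\mu)$ has $\ell_i(X)>0$. If $N=0$, no arrow joins $i$ and $j$, and this is clear. If $i$ is real, then $X^{(i)}\cap X_i$ is spanned by the images of the $c_{ji}$ arrows from $X_j$. Its dimension is therefore at most $c_{ji}n_j=N$, whereas $\dim X_i=N+1$.

Lemma~\ref{lem:generation} now gives $\sT_\mu=\se_i\sT_{\mu-\epsilon_i}$, and so
\[
\dim\sT_\mu\leq\dim F_{\mu-\epsilon_i}=N+1<N+2=\dim F_\mu .
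\]
Hence $\ker\phi_\mu\neq0$. But $\ker\phi_\mu\subseteq J_\mu=\Q\,s_{ij}$ by Lemma~\ref{lem:shuffle}. So $\phi(s_{ij})=0$.
\end{proof}

\section{Local geometry of the good moduli space}

We return to the category $\CA$, and collect what we need to know about $\CM$.

\subsection{Results from the literature}\label{ss:inputs}
Let $x=\bigoplus_{i\in I}E_i^{\oplus d_i}$ be a point of $\CM$, with the $E_i$ simple and pairwise non-isomorphic, and all $d_i>0$. The 2CY property provides a quiver $Q$ on $I$ with $c_{ij}=\dim\Ext^1(E_i,E_j)$. For $\ee\in\N^I$, let $x_\ee$ be the semisimple object containing $E_i$ with multiplicity the $i$th entry of $\ee$. The Euler form of $\CA$ pulls back along $\ee\mapsto x_\ee$ to the symmetrised Euler form of $Q$, and we pull back $\psi$ in the same way. Put
\[
g(x)=g(\dd)=\tfrac12\sum_{i\in I}\dim\Ext^1(E_i,E_i).
\]
We call a simple object $E$ \emph{imaginary} if $\Ext^1(E,E)\neq0$, and \emph{isotropic} if this space has dimension $2$.

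We use the following four results.
\begin{itemize}
\item[(A)] \emph{Local model} \cite[Theorem 5.11]{Dav21}. Over an analytic neighbourhood of $x$, the map $\JH$ is isomorphic to $\FM_{\Pi_Q,\dd}\to\CM_{\Pi_Q,\dd}$ over a neighbourhood of $0$. In particular $\JH^{-1}(x)\cong\Lambda_\dd$.
\item[(B)] \emph{Products on fibres} \cite[Corollary 7.3]{DHS22}; see also \cite[Proposition 6.1]{HJ26}. The algebra $\bigoplus_{\ee\in\N^I}\HO^*(\imath_{x_\ee}^!\SA^\psi)$ is isomorphic, preserving both gradings, to the algebra $\sA$ of \S\ref{ss:hall}.
\item[(C)] \emph{Purity} \cite[Theorem A]{Dav20}, \cite[Theorem B]{Dav21}. The complex $\SA$ is pure of weight zero and lies in degrees $\geq0$. Hence $\SB$ is pure of weight zero, and the algebra morphism $\SB\to\SA$ is a split monomorphism of complexes.
\item[(D)] \emph{Simple modules} \cite[Theorems 1.2 and 5.6]{CB01}. The algebra $\Pi_Q$ has a simple module of dimension $\dd\neq0$ if and only if $(\dd',\dd'')\leq-2$ whenever $\dd=\dd'+\dd''$ with $\dd',\dd''\in\N^I$ nonzero. In that case $\CM_{\Pi_Q,\dd}$ is irreducible and its general point is simple.
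\end{itemize}

Adding scalars to the loops of $\overline Q$ preserves the preprojective relation. Therefore
\begin{equation}\label{eq:product}
\CM_{\Pi_Q,\dd}=\A^{2g(x)}\times\CM^0,
\end{equation}
where $\CM^0$ is the locus on which all loops are traceless. The points with stabiliser equal to all of $\GL_\dd$ form $\A^{2g(x)}\times\{0\}$.

\subsection{Roots}
By (A), the zero object is an isolated point of $\CM$, so nonzero objects have nonzero classes.

\begin{lemma}\label{lem:roots}
A class $a\in M$ lies in $\Sigma$ if and only if $\CM_a$ contains a simple object. In that case $\CM_a$ is irreducible, and the simple objects form a smooth dense open subset of dimension $2-(a,a)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:Sigma} exceeds the right side by $2-2s-\sum_k\big(a_k,\sum_{k'\neq k}a_{k'}\big)$. So \eqref{eq:Sigma} is equivalent to the condition that $(b,c)\leq-2$ whenever $a=b+c$ with $b,c\neq0$.

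Simple objects are the points with stabiliser $\C^*$, and scaling the arrows contracts $\CM_{\Pi_Q,\dd}$ to $0$. By (A) and (D), a point $x\neq0$ is therefore in the closure of the simple locus if and only if its dimension vector $\dd$ satisfies the inequalities in (D). When it does, simple objects are dense near $x$. Moreover $\CM$ is then unibranch at $x$, because an irreducible cone is unibranch at its vertex. So the closure of the simple locus is a union of connected components, each of them irreducible. Near a simple object of class $a$ the local model is $\A^{2-(a,a)}$, and all of its points are simple.

If $a\in\Sigma$, then every $x\in\CM_a$ satisfies the inequalities in (D), since a decomposition of $\dd$ gives one of $a$. So $\CM_a$ contains a simple object. Conversely, suppose that it does. Then $(a,a)\leq2$, and every point of $\CM_a$ satisfies the inequalities in (D). Given $a=b+c$ with $b,c\neq0$, apply them to a point $y\oplus z$ with $y\in\CM_b$ and $z\in\CM_c$. This gives $(b,c)\leq-2$.
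\end{proof}

In particular $\CM_m$ is a point for $m\in\Phi^+$ with $(m,m)=2$. Also $(m,n)\leq0$ for distinct $m,n\in\Phi^+$, because non-isomorphic simple objects have $(E,E')=-\dim\Ext^1(E,E')$. So the definitions in \S\ref{ss:statement} make sense.

\subsection{Lowest costalks}
Let $\SP$ be the category of pure Hodge modules $\SF$ of weight zero on $\CM$ such that $\HO^j(\imath_x^!\SF)=0$ for all $x$ and all $j<2g(x)$. Pure Hodge modules are semisimple, so $\SP$ is a semisimple Abelian category, closed under subquotients. The additive functors
\[
\sC_x(\SF)=\HO^{2g(x)}(\imath_x^!\SF)
\]
are therefore exact on $\SP$. Call two points of $\CM$ \emph{disjoint} if they have no imaginary simple summand in common.

\begin{lemma}\label{lem:costalk}
\begin{enumerate}
\item If $\SF\in\SP$ and $\sC_x(\SF)=0$ for all $x$, then $\SF=0$.
\item The category $\SP$ is closed under $\boxdot$, and
\[
\sC_x(\SF\boxdot\SF')=\bigoplus_{\substack{y\oplus z=x\\ y,\,z\text{ disjoint}}}\sC_y(\SF)\otimes\sC_z(\SF').
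\]
This is compatible with associativity, and the symmetry of $\boxdot$ induces the flip of tensor factors, without signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\SF$ has a simple summand. It is the intermediate extension of a nonzero local system on a smooth irreducible subvariety $U$, of dimension $s$ say. At each $x\in U$ its costalk is nonzero in degree $s$, so $s\geq2g(x)$.

Choose $x\in U$ with automorphism group of least dimension. In the local model at $x$, all stabilisers are subgroups of the connected group $\GL_\dd$. So the nearby points of $U$ have stabiliser $\GL_\dd$, and lie in $\A^{2g(x)}\times\{0\}$. Hence $s=2g(x)$ and $\sC_x(\SF)\neq0$.

(2) Since $\oplus$ is finite, $\boxdot$ preserves pure Hodge modules of weight zero. Base change and the K\"unneth formula give
\[
\HO^*(\imath_x^!(\SF\boxdot\SF'))=\bigoplus_{y\oplus z=x}\HO^*(\imath_y^!\SF)\otimes\HO^*(\imath_z^!\SF').
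\]
Now $g(y)+g(z)\geq g(x)$, with equality exactly when $y$ and $z$ are disjoint. There are no Koszul signs because the degrees involved are even.
\end{proof}

\section{The BPS algebra -- Proof of Theorem~\ref{thm:main}}

By (B), (C) and Proposition~\ref{prop:bound}, we have $\SB\in\SP$. In the notation of \S\ref{ss:inputs} there are inclusions
\begin{equation}\label{eq:inclusion}
\sC_{x_\ee}(\SB^\psi)\subseteq\sA_\ee^{2g(\ee)},
\end{equation}
compatible with products. We now construct the generators, and compare the two sides of the theorem using the functors $\sC_x$.

\subsection{Generators}

\begin{proposition}\label{prop:generators}
There is a canonical monomorphism $\SG\to\SB$, and so $\SG\in\SP$. The space $\sC_y(\SG)$ is one-dimensional if $y=E^{\oplus l}$, where $E$ is simple and either $l=1$ or $E$ is isotropic. It vanishes for all other $y$.
\end{proposition}

\begin{proof}
Fix a pair $(a,l)$ as in \S\ref{ss:statement}, and put $2g=2-(a,a)$. The map $u_l$ is finite and injective. Hence $\SG_{a,l}$ is the simple Hodge module $\IC(Y)$, where $Y=u_l(\CM_a)$ is irreducible of dimension $2g$.

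Let $\jmath\colon U\to\CM$ be the inclusion of a smooth dense open subset of $Y$ consisting of points $E^{\oplus l}$ with $E$ simple. By (A) and Lemma~\ref{lem:onevertex}, the fibres of $\JH$ over $U$ have dimension $-g-(la,la)/2$. So $\JH^{-1}(U)$ has dimension $g-(la,la)/2$. The sum of the fundamental classes of its components of that dimension is a nonzero morphism
\[
\Q_U\otimes\mathbf L^{-g}\longrightarrow\jmath^!\SA .
\]
The source is $\IC(Y)|_U$ and the target lies in degrees $\geq0$. So this morphism factors uniquely through $\CH^0(\jmath^!\SA)=\CH^0(\jmath^!\SB)$. For $U$ small enough, the latter is the restriction to $U$ of the sum of the simple summands of $\SB$ with support $Y$. Intermediate extension gives a nonzero morphism $\SG_{a,l}\to\SB$, independent of $U$. Different pairs $(a,l)$ have different supports, so the resulting morphism $\SG\to\SB$ is a monomorphism.

The costalk of $\SG_{a,l}$ at $y$ vanishes unless $y=z^{\oplus l}$ with $z\in\CM_a$. In that case $g(y)=g(z)$ and $\sC_y(\SG_{a,l})=\sC_z(\IC(\CM_a))$. If $z$ is simple, then $\CM_a$ is smooth of dimension $2g(z)$ at $z$, and this space is a line. If $z$ is not simple, then the factor $\CM^0$ in the local model \eqref{eq:product} at $z$ is irreducible of positive dimension, since $z$ is a limit of simple objects. The costalks of $\IC(\CM^0)$ then lie in degrees $>0$. So the costalk of $\IC(\CM_a)$ at $z$ lies in degrees $>2g(z)$, and $\sC_z(\IC(\CM_a))=0$. Finally, the class of every simple object lies in $\Sigma$, by Lemma~\ref{lem:roots}.
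\end{proof}

\begin{remark}
By \eqref{eq:inclusion} and Lemma~\ref{lem:onevertex}, each $\SG_{a,l}$ occurs in $\SB$ with multiplicity one. So the embeddings chosen in \cite{DHS23} agree with ours up to nonzero scalars.
\end{remark}

\subsection{Proof of the main theorem}\label{ss:proof}
On each component of $\CM$ the lengths of objects are bounded, so only finitely many terms of $\Free(\SG)$ are nonzero there. By Lemma~\ref{lem:costalk}(2), $\Free(\SG)$ lies in $\SP$. Hence so do $\SI$, $\ker\Upsilon$ and $\operatorname{coker}\Upsilon$.

It suffices to prove, for every $x\in\CM$, that
\begin{equation}\label{eq:goal}
\sC_x(\Upsilon)\text{ is surjective with kernel }\sC_x(\SI).
\end{equation}
Indeed, by exactness of $\sC_x$, Lemma~\ref{lem:costalk}(1) then shows that $\operatorname{coker}\Upsilon$ and $(\SI+\ker\Upsilon)/(\SI\cap\ker\Upsilon)$ vanish. Fix $x=\bigoplus_iE_i^{\oplus d_i}$, with quiver $Q$.

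Suppose first that $g_j\geq2$ and $d_j\geq2$ for some $j$. Then $\sC_x(\SB)=0$, by \eqref{eq:inclusion} and Proposition~\ref{prop:bound}. In a decomposition of $x$ into pairwise disjoint points, one of the points $y$ contains $E_j^{\oplus d_j}$, and $\sC_y(\SG)=0$ by Proposition~\ref{prop:generators}. So $\sC_x(\Free(\SG))=0$ as well, and \eqref{eq:goal} holds.

In the remaining case, put $n_i=d_i$ if $g_i>0$ and $n_i=1$ if $g_i=0$. These integers are as in \S\ref{ss:multilinear}, and $\dd=\dd(\nu)$ for an admissible $\nu$. For admissible $\mu$ write $\sC_\mu=\sC_{x_{\dd(\mu)}}$. The decompositions of $x_{\dd(\mu)}$ into two disjoint points correspond exactly to the decompositions $\mu=\mu'+\mu''$. So, by Lemma~\ref{lem:costalk}(2), $\sC=\bigoplus_\mu\sC_\mu$ is an exact symmetric monoidal functor from $\SP$ to vector spaces graded by admissible degrees. In the target category, tensor products are truncated to admissible degrees.

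By Proposition~\ref{prop:generators}, $\sC(\SG)$ has a basis $(e_i)_{i\in I}$ with $e_i$ in degree $\epsilon_i$. Here $e_i\in\sC(\SG_{m_i})$, where $m_i$ is the class of $E_i^{\oplus n_i}$, and $(m_i,m_j)=b_{ij}$. Consequently
\[
\sC_x(\Free(\SG))=F_\nu .
\]
The functor $\sC$ takes the Serre relation for $(m,n)$ to the span of those $s_{ij}$ with $m_i=m$ and $m_j=n$. To see this, note that for $(m,m)=2$ at most one $i$ has $m_i=m$, because $\CM_m$ is a point; and that for $(m,n)=0$ the brackets $[e_i,e_i]$ vanish. Every $s_{ij}$ arises in this way, so
\[
\sC_x(\SI)=J_\nu .
\]

Since $\SG$ is a direct summand of $\SB$, the line $\Q e_i$ maps injectively to the line $\sT_{\epsilon_i}$ under \eqref{eq:inclusion}. Normalise $e_i$ so that it maps to $\se_i$. The inclusions \eqref{eq:inclusion} respect products, so the composition
\[
F_\nu\xrightarrow{\ \sC_x(\Upsilon)\ }\sC_x(\SB^\psi)\subseteq\sT_\nu
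\]
is $\phi_\nu$. By Theorem~\ref{thm:quiver} it is surjective with kernel $J_\nu$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:abs}]
The functor $\HO^*\imath^!$ is symmetric monoidal, by base change and the K\"unneth formula. It is additive, and hence exact on the semisimple category $\SP$. So it takes $\Free(\SG)$ to the free algebra on $\HO^*(\imath^!\SG)$, and $\SI$ to the ideal of Serre relations. Now apply it to Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{DHS23}

\bibitem[Bor88]{Bor88} R. Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra 115 (1988), 501--512.

\bibitem[BM83]{BM83} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983), 23--74.

\bibitem[BD23]{BD23} T. M. Botta and B. Davison, \emph{Okounkov's conjecture via BPS Lie algebras}, arXiv:2312.14008.

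\bibitem[Boz16]{Boz16} T. Bozec, \emph{Quivers with loops and generalized crystals}, Compos. Math. 152 (2016), 1999--2040.

\bibitem[CB01]{CB01} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. 126 (2001), 257--293.

\bibitem[CB03]{CB03} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.

\bibitem[Dav20]{Dav20} B. Davison, \emph{BPS Lie algebras and the less perverse filtration on the preprojective CoHA}, arXiv:2007.03289.

\bibitem[Dav21]{Dav21} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, Invent. Math. 238 (2024); arXiv:2106.07692.

\bibitem[Dav23]{Dav23} B. Davison, \emph{Nonabelian Hodge theory for stacks and a stacky P=W conjecture}, Adv. Math. 415 (2023).

\bibitem[DHS22]{DHS22} B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668. Numbering as cited in \cite{DHS23}.

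\bibitem[DHS23]{DHS23} B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.

\bibitem[Hen22]{Hen22} L. Hennecart, \emph{Geometric realisations of the unipotent enveloping algebra of a quiver}, arXiv:2209.06552.

\bibitem[HJ26]{HJ26} L. Hennecart and S. Jindal, \emph{Degenerations of CoHAs of 2-Calabi--Yau categories}, arXiv:2602.18102.

\bibitem[Kac90]{Kac90} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KS97]{KS97} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.

\bibitem[Lus91]{Lus91} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[MSS11]{MSS11} L. Maxim, M. Saito and J. Sch\"urmann, \emph{Symmetric products of mixed Hodge modules}, J. Math. Pures Appl. 96 (2011), 462--483.

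\bibitem[MR19]{MR19} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019), 143--178.

\bibitem[Ros98]{Ros98} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998), 399--416.

\bibitem[SV13]{SV13} O. Schiffmann and E. Vasserot, \emph{Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\A^2$}, Publ. Math. IH\'ES 118 (2013), 213--342.

\bibitem[SV20]{SV20} O. Schiffmann and E. Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, J. Reine Angew. Math. 760 (2020), 59--132.

\bibitem[YZ18]{YZ18} Y. Yang and G. Zhao, \emph{The cohomological Hall algebra of a preprojective algebra}, Proc. Lond. Math. Soc. 116 (2018), 1029--1074.

\end{thebibliography}

\end{document}
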